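\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Kuramoto model on a sphere: Proving global synchronization with Liouville's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider $N$ identical particles on the unit sphere in $\mathbb{R}^d$, each attracted to a weighted average of all their positions. Lipton, Mirollo, and Strogatz proved that if every weight is positive and less than half the total, then almost all trajectories synchronize in forward time and become incoherent in backward time. We give a short proof that uses only calculus and integration. The Jacobian of the flow has a closed form in terms of the distances between the particles, and one change of variables then shows that these distances decay exponentially on average. The backward statement follows from a one-line inequality for weighted means. No equilibrium is located or linearized. The forward argument also applies to weights of mixed sign with positive sum.
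\end{abstract}

\maketitle

\begin{quotation}
To show that a population of oscillators almost always synchronizes, one usually finds everything else it could do and proves that each alternative is unstable. For the Kuramoto model on a sphere, this case analysis can be skipped. Join the particles into a closed polygon and multiply the lengths of its sides. This product determines exactly how the flow distorts volumes in state space. Since the state space has only a finite amount of room, the formula forces the sides of the polygon to shrink, for almost every initial condition.
\end{quotation}

\section{Introduction}

Half a century after it was proposed, Kuramoto's model of coupled oscillators~\cite{kuramoto} remains the standard test case for ideas about synchronization. When the oscillators are identical, it has a great deal of hidden structure. Watanabe and Strogatz found many constants of motion,~\cite{ws} which were later traced to an action of the M\"obius group.~\cite{marvel} The model also has higher-dimensional versions, in which the oscillators move on a sphere.~\cite{lohe09}

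Lipton, Mirollo, and Strogatz~\cite{lms} developed the hyperbolic geometry of the spherical model and used it to prove a global theorem. If the particles are coupled through a weighted centroid, with positive weights each less than half the total, then almost every trajectory runs from incoherence in the distant past to synchrony in the distant future. Their proof reduces the system to a gradient flow on a hyperbolic ball. Its most delicate part concerns $N$ singular points on the boundary, each of which must be blown up and shown to attract just one trajectory.

Is all this needed to know what typical trajectories do? Our aim is to show that it is not. Section~II sets up the problem, and Section~III computes how distances and volumes evolve. After a comparison with earlier work in Section~IV, we deduce the theorem in Section~V. Beyond the basic theory of ordinary differential equations, the proof uses only Liouville's formula, the change of variables formula, and Tonelli's theorem.

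\section{Preliminaries}

\subsection{The model and its limiting states}

Fix $d\ge 2$ and $N\ge 3$, and put $n=d-1$. The particles $x_1,\dots,x_N$ lie on the unit sphere $S^n\subset\mathbb{R}^d$ and obey
\begin{equation}
\dot x_i = Ax_i+Z-\langle Z,x_i\rangle x_i,
\qquad Z=\sum_{j=1}^N a_jx_j .
\label{model}
\end{equation}
The antisymmetric matrix $A$ is the same for all particles and may depend smoothly on the configuration. The weights $a_j$ are real constants, and throughout we assume
\[
a_1+\dots+a_N=1 .
\]
Further conditions on them will be stated where they are needed.

The state space is $X=(S^n)^N$. ``Almost all'' refers to the product $\mu$ of the uniform probability measures $\sigma$ on the factors. We write
\[
r_{ij}=|x_i-x_j|,\qquad h_i=\langle Z,x_i\rangle,\qquad L=\sum_j|a_j| .
\]
Thus $|h_i|\le L$ and $L\ge1$, with $L=1$ for positive weights. The synchronized and incoherent states form the sets
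\[
\Delta=\{x_1=\dots=x_N\},\qquad \Sigma=\{Z=0\}.
\]
A trajectory converges to a set if its distance from that set tends to zero. Since $X$ is compact, a trajectory converges to $\Delta$ exactly when all $r_{ij}\to0$, and to $\Sigma$ exactly when $|Z|\to0$.

\subsection{Removing the rotation}

Given a solution $x(t)$ of \eqref{model}, solve $\dot Q=A(x(t))Q$ with $Q(0)=I$. The matrix $Q(t)$ is orthogonal and $Z$ is linear, so $y_i=Q^{-1}x_i$ satisfies
\[
\dot y_i=Z(y)-\langle Z(y),y_i\rangle y_i .
\]
The trajectories $x(t)$ and $y(t)$ start at the same point and always have the same values of $r_{ij}$ and $|Z|$. We therefore take $A=0$ from now on. Let $V$ be the resulting vector field, with components
\[
V_i=Z-h_ix_i ,
\]
and let $F_t$ be its flow. By compactness, $F_t$ is a diffeomorphism of $X$ for every real $t$.

\section{Evolution of Distances and Volumes}

\subsection{Distances}

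Along any trajectory,
\[
\frac{d}{dt}\langle x_i,x_j\rangle=(h_i+h_j)\bigl(1-\langle x_i,x_j\rangle\bigr).
\]
Since $r_{ij}^2=2-2\langle x_i,x_j\rangle$, this is the linear equation $\frac{d}{dt}r_{ij}^2=-(h_i+h_j)r_{ij}^2$. In particular, distinct particles never meet. So the set $X_0$ of configurations with distinct coordinates, which is open and has full measure, is invariant. On $X_0$ we have
\begin{equation}
\frac{d}{dt}\log r_{ij}=-\frac{h_i+h_j}{2},\qquad i\ne j .
\label{distance}
\end{equation}

Now form the product of the sides of the closed polygon with vertices $x_1,\dots,x_N$:
\[
P=r_{12}\,r_{23}\cdots r_{N-1,N}\,r_{N1}.
\]
Each vertex belongs to two sides, so \eqref{distance} gives
\begin{equation}
\frac{d}{dt}\log P=-\sum_i h_i .
\label{polygon}
\end{equation}

\subsection{Volumes}

The same sum appears in the divergence of $V$. Move $x_i$ in the direction of a unit tangent vector $e\perp x_i$, keeping the other particles fixed. The derivative of $V_i$ in this direction is
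\[
a_ie-h_ie-(\partial_eh_i)\,x_i ,
\]
and its component along $e$ is $a_i-h_i$. Summing over $n$ orthonormal tangent directions for each particle, we obtain
\[
\operatorname{div}V=n\sum_i(a_i-h_i)=n\Bigl(1+\frac{d}{dt}\log P\Bigr).
\]
Liouville's formula states that the Jacobian of $F_t$ with respect to $\mu$ is $J_t(p)=\exp\int_0^t(\operatorname{div}V)(F_\tau p)\,d\tau$. Hence, for $p\in X_0$,
\begin{equation}
J_t(p)=e^{nt}\left(\frac{P(F_tp)}{P(p)}\right)^{n}.
\label{jacobian}
\end{equation}

\section{Relation to Previous Research}

The theorem below is due to Lipton, Mirollo, and Strogatz.~\cite{lms} Their proof extends that of Chen, Engelbrecht, and Mirollo,~\cite{chen} who treat the circle and allow complex weights; see also Lohe.~\cite{lohe17} It passes through the M\"obius reduction, a hyperbolic potential, a linearization at interior fixed points, and the stable manifold theorem at the blown-up boundary points.

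Two other approaches to the forward dynamics are known for positive weights. The first views the system as gradient ascent of $|Z|^2/2$ in the metric $\sum a_i|dx_i|^2$, and shows that every unsynchronized critical point has an unstable direction. Markdahl, Thunberg, and Gon\c{c}alves~\cite{markdahl} prove such instability for connected networks when $d\ge3$. Criscitiello, Rebjock, McRae, and Boumal~\cite{criscitiello} also cover the present objective when $d=2$. The Hessian computation is short, but the passage to almost all trajectories rests on the center-stable manifold theorem, usually together with {\L}ojasiewicz's convergence theorem.

The second approach, taken by Frouvelle and Liu,~\cite{frouvelle} is elementary and uses the distance identity \eqref{distance}. They show that if the particles are distinct and $Z\ne0$ initially, then either all of them converge to one point, or all but one do and the last goes to the antipode. To obtain almost global synchronization from this dichotomy, one must still prove that the second alternative has measure zero.

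Our ingredients also have precedents. On the circle, $P$ is the product that Watanabe and Strogatz~\cite{ws} found to be conserved under cosine coupling; see also Ha, Kim, Park, and Ryoo.~\cite{ha} Equation~\eqref{jacobian} says that $P^{-n}$ is an eigenfunction of the Perron--Frobenius operator. Taga and Nakao~\cite{taga} use such eigenfunctions on the circle to derive the Watanabe--Strogatz invariants, and we claim no novelty for \eqref{jacobian} in that setting. The idea of deducing almost global convergence from a measure that the flow expands is Rantzer's.~\cite{rantzer} Densities of this kind have been constructed for Kuramoto systems by semidefinite programming.~\cite{kudeyt,tripathi}

What we add is the observation that $P^{-s}$, with $s$ slightly below $n$, is such a density for every $N$, $d$, and choice of weights. The flow still expands it, and it becomes integrable once a single side of the polygon is deleted. This gives Lemma~\ref{forward}, which replaces the whole analysis of equilibria and their stable sets. Lemma~\ref{backward} replaces the hyperbolic potential in backward time. No result from the papers above is assumed.

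\section{Analysis of Dynamics}

We prove one integral estimate for each direction of time. The first needs no assumption on the weights beyond $\sum a_i=1$.

\begin{lemma}\label{forward}
Let $s=n-1/(2NL)$. There is a constant $C$ such that for all $i\ne j$ and $t\ge0$,
\[
\int_X r_{ij}(F_tp)^s\,d\mu(p)\le Ce^{-t/2}.
\]
\end{lemma}

\begin{proof}
Note that $0<s<n$. After relabeling the particles and their weights, we may take $(i,j)=(1,2)$. On $X_0$, define
\[
g=(r_{12}/P)^s=(r_{23}\cdots r_{N-1,N}\,r_{N1})^{-s}.
\]
The integral $I=\int_{S^n}|x-y|^{-s}\,d\sigma(x)$ is independent of $y\in S^n$, and it is finite because $s$ is less than the dimension of the sphere. Integrating over $x_2,x_3,\dots,x_N$ in that order removes one factor of $g$ at a time, so $\int g\,d\mu=I^{N-1}$.

By \eqref{polygon}, the ratio $q=P(F_tp)/P(p)$ is at least $e^{-NLt}$. Thus $q^{n-s}\ge e^{-t/2}$, and since $n\ge1$, \eqref{jacobian} gives $J_t(p)\ge e^{t/2}q^s$. Changing variables by $F_t$, we find
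\begin{align*}
I^{N-1}&=\int_X g(F_tp)\,J_t(p)\,d\mu(p)\\
&\ge e^{t/2}\int_X\frac{r_{12}(F_tp)^s}{P(p)^s}\,d\mu(p).
\end{align*}
As $P\le2^N$, the lemma holds with $C=2^{Ns}I^{N-1}$.
\end{proof}

\begin{lemma}\label{backward}
Suppose $0\le a_i\le1/2$ for all $i$. Let $p\in X_0$ and $\delta=\min_{i\ne j}r_{ij}(p)$. Then
\[
\int_{-\infty}^0|Z(F_tp)|^2\,dt\le\log\frac2\delta .
\]
\end{lemma}

\begin{proof}
Fix $T>0$ and put $u_i=\int_{-T}^0h_i(F_tp)\,dt$. Choose $k\ne l$ so that $u_k\ge u_l\ge u_i$ for all $i\ne k$. Since $|Z|^2=\sum a_ih_i$,
\begin{align*}
\int_{-T}^0|Z(F_tp)|^2\,dt&=\sum_ia_iu_i\\
&\le u_l+a_k(u_k-u_l)\le\frac{u_k+u_l}{2}.
\end{align*}
By \eqref{distance},
\[
\frac{u_k+u_l}{2}=\log\frac{r_{kl}(F_{-T}\,p)}{r_{kl}(p)}\le\log\frac2\delta .
\]
Now let $T\to\infty$.
\end{proof}

\noindent\textbf{Theorem} (Lipton, Mirollo, and Strogatz). \emph{Let $d\ge2$ and $N\ge3$, and suppose that $0<a_i<1/2$ for all $i$ and $\sum a_i=1$. Then for almost every initial condition, the solution of \eqref{model} converges to $\Delta$ as $t\to\infty$ and to $\Sigma$ as $t\to-\infty$.}

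\begin{proof}
We use a calculus fact, often called Barbalat's lemma: a nonnegative function $f$ on a half-line, with finite integral and $|f'|\le M$, tends to zero at infinity. Indeed, if $f(t)\ge\eta>0$, then $f\ge\eta/2$ within distance $\eta/(2M)$ of $t$. The finite integral prevents this from happening for arbitrarily large $|t|$.

By Lemma~\ref{forward} and Tonelli's theorem, almost every $p\in X_0$ satisfies
\[
\int_0^\infty r_{ij}(F_tp)^s\,dt<\infty\qquad\text{for all } i\ne j .
\]
By \eqref{distance}, the derivative of the integrand is at most $sL2^s$ in absolute value. So all $r_{ij}(F_tp)\to0$, and $F_tp$ converges to $\Delta$ as $t\to\infty$.

By Lemma~\ref{backward}, $|Z(F_tp)|^2$ is integrable on $(-\infty,0]$ for every $p\in X_0$. Its derivative is bounded, because $|Z|^2$ and $V$ are smooth on the compact manifold $X$. So $|Z(F_tp)|\to0$, and $F_tp$ converges to $\Sigma$ as $t\to-\infty$.
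\end{proof}

\section{Summary and Discussion}

Both halves of the theorem come from the distance identity \eqref{distance}. Summed around a polygon, it gives the Jacobian of the flow, and hence synchronization. Applied to the pair of particles whose distance has changed by the largest factor in backward time, it gives incoherence.

The proof yields somewhat more than was stated. The backward conclusion holds for every initial condition with distinct coordinates, and it allows weights equal to $0$ or $1/2$. The forward conclusion uses only $\sum a_i=1$. After rescaling time, it shows that \emph{almost all trajectories synchronize for any real weights with positive sum}. This was known on the circle,~\cite{chen,lohe17} while weights of mixed sign on higher-dimensional spheres were proposed as a problem by Lipton, Mirollo, and Strogatz.~\cite{lms}

The theorem also holds if ``almost all'' is read in the topological sense. We have $h_i=1-\frac12\sum_ja_jr_{ij}^2$, so every $h_i$ exceeds $1/2$ on the neighborhood $U$ of $\Delta$ where all $r_{ij}^2<1/L$. A trajectory in $U$ therefore stays there, and its distances decay exponentially. The basin of $\Delta$ is thus the open set $\bigcup_{t\ge0}F_{-t}(U)$. Its intersection with $X_0$ is open and has full measure, so it is dense, and both conclusions hold on it.

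The geometric proof retains an advantage in describing the exceptional trajectories, since it identifies them within each M\"obius orbit. That description is not part of the theorem, and our argument does not recover it.

One case left open here is that of weights with sum zero. The computation in Section~III then gives \eqref{jacobian} without the factor $e^{nt}$, so the flow preserves the infinite measure $P^{-n}\,d\mu$ in every dimension. On the circle the reduced dynamics is Hamiltonian in this case.~\cite{chen} It would be interesting to know how much of that behavior this invariant measure carries over to spheres.

\section*{Data Availability}
No data were generated or analyzed for this work.

\begin{thebibliography}{99}

\bibitem{kuramoto} Y. Kuramoto, ``Self-entrainment of a population of coupled non-linear oscillators,'' Lecture Notes in Physics \textbf{39}, 420 (1975).

\bibitem{ws} S. Watanabe and S. H. Strogatz, ``Integrability of a globally coupled oscillator array,'' Phys. Rev. Lett. \textbf{70}, 2391 (1993); ``Constants of motion for superconducting Josephson arrays,'' Physica D \textbf{74}, 197 (1994).

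\bibitem{marvel} S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, ``Identical phase oscillators with global sinusoidal coupling evolve by M\"obius group action,'' Chaos \textbf{19}, 043104 (2009).

\bibitem{lohe09} M. A. Lohe, ``Non-Abelian Kuramoto models and synchronization,'' J. Phys. A \textbf{42}, 395101 (2009).

\bibitem{lms} M. Lipton, R. Mirollo, and S. H. Strogatz, ``The Kuramoto model on a sphere: Explaining its low-dimensional dynamics with group theory and hyperbolic geometry,'' Chaos \textbf{31}, 093113 (2021); arXiv:1907.07150.

\bibitem{chen} B. Chen, J. R. Engelbrecht, and R. Mirollo, ``Dynamics of the Kuramoto-Sakaguchi oscillator network with asymmetric order parameter,'' Chaos \textbf{29}, 013126 (2019); arXiv:1811.04427.

\bibitem{lohe17} M. A. Lohe, ``The WS transform for the Kuramoto model with distributed amplitudes, phase lag and time delay,'' J. Phys. A \textbf{50}, 505101 (2017).

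\bibitem{markdahl} J. Markdahl, J. Thunberg, and J. Gon\c{c}alves, ``Almost global consensus on the $n$-sphere,'' IEEE Trans. Autom. Control \textbf{63}, 1664 (2018).

\bibitem{criscitiello} C. Criscitiello, Q. Rebjock, A. D. McRae, and N. Boumal, ``Synchronization on circles and spheres with nonlinear interactions,'' arXiv:2405.18273 (2024).

\bibitem{frouvelle} A. Frouvelle and J.-G. Liu, ``Long-time dynamics for a simple aggregation equation on the sphere,'' arXiv:1810.06904 (2018).

\bibitem{ha} S.-Y. Ha, D. Kim, H. Park, and S. W. Ryoo, ``Constants of motion for the finite-dimensional Lohe type models with frustration and applications to emergent dynamics,'' arXiv:2011.00658 (2020).

\bibitem{taga} K. Taga and H. Nakao, ``Watanabe-Strogatz invariants in the Liouvillian dynamics of coupled phase oscillators via the Koopman framework,'' arXiv:2603.18809 (2026).

\bibitem{rantzer} A. Rantzer, ``A dual to Lyapunov's stability theorem,'' Systems Control Lett. \textbf{42}, 161 (2001).

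\bibitem{kudeyt} M. Kudeyt \emph{et al.}, ``Certification of almost global phase synchronization of all-to-all coupled phase oscillators,'' Chaos Solitons Fractals \textbf{174}, 113838 (2023).

\bibitem{tripathi} S. Tripathi and \"O. Karabacak, ``Construction of Lyapunov density for nonautonomous dynamical systems on hypertorus,'' arXiv:2606.26846 (2026).

\end{thebibliography}

\end{document}
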